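\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\Ae}{{A^{\mathrm{e}}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\Ul}{{}_{\lact}U}
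\newcommand{\Ur}{U_{\ract}}
\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}
\newcommand{\comodu}{\mathbf{Comod}\mbox{-}U}
\newcommand{\ucomod}{U\mbox{-}\mathbf{Comod}}

\begin{document}

\title{Invariant forms and the two duals of a left Hopf algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemla, Gavarini, and Kowalzig proved that the right and the left dual of a
left Hopf algebroid $(U,A)$ are linked by a morphism $S^*\colon U^*\to U_*$,
which respects the bialgebroid structures under the usual finiteness
conditions and is invertible if $U$ is a right Hopf algebroid as well. We give
a short proof of this theorem. Both duals are obtained by restricting
invariant bilinear forms $U\otimes_A U\to A$ to one of their two arguments,
and each Hopf condition makes one of these restrictions bijective. Neither
comodules nor the identities satisfied by the translation maps are needed. We
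also include a proof of the equivalence between left and right comodules from
which the theorem was originally deduced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The antipode $S$ of a Hopf algebra acts on linear functionals by
$\phi\mapsto\phi\circ S$. For a left Hopf algebroid $U$ over a noncommutative
base $A$, this formula is unavailable: there need not be an antipode, and there
are two spaces of functionals, the right dual $U^*$ and the left dual $U_*$.
Chemla, Gavarini, and Kowalzig \cite{CGK} found the substitute, a map
$S^*\colon U^*\to U_*$ built from the translation map of $U$, which extends the
antipode on jet spaces constructed in \cite{KP}.

Their proof has three parts. The compatibility of $S^*$ with the ring
structures is computed from the identities for the translation map
\cite[Prop.~2.3.3]{CGK}. The compatibility with the coproducts is deduced from
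Ph\`ung's functor between right and left comodules \cite{Phu}, whose
construction involves iterated Takeuchi products, together with the monoidal
equivalences between comodules over $U$ and modules over its duals; a technical
direct verification is mentioned as an alternative, but not carried out.
Finally, invertibility rests on mixed relations between the left and the right
translation map \cite[Lemma~2.3.4]{CGK}.

\subsection{Aims and objectives}

Our aim is to replace all three parts by one observation, which is familiar
from the homogeneous cochains of group cohomology. A function $f$ on
$G\times G$ with $f(gx,gy)=f(x,y)$ is determined by $f(1,-)$, and also by
$f(-,1)$. Passing from the one to the other is the transpose of the inversion
of $G$, although no inverse has been written down.

The analogue of such functions exists for every left bialgebroid. It is the
space $\cB=\Hom_U(U\otimes_A U,A)$ of \emph{invariant forms}, with its two
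restrictions
\begin{equation}\label{span}
U^*\ \longleftarrow\ \cB\ \longrightarrow\ U_*,
\qquad f(1,-)\ \longleftarrow\!\shortmid\ f\ \longmapsto\ f(-,1).
\end{equation}
The left arrow is bijective for a left Hopf algebroid, the right arrow for a
right Hopf algebroid, and $S^*$ is the passage from left to right. All its
properties can be read off from \eqref{span}.

\subsection{Main results}

We keep the lettering of \cite{CGK} but reverse the order, since the main
theorem will no longer depend on comodules. The notation is explained in
\S\ref{prelim}.

\begin{theoremB}
Let $(U,A)$ be a left bialgebroid.
\begin{enumerate}
\item If $U$ is a left Hopf algebroid, then
\[
S^*\colon U^*\to U_*,\qquad S^*(\phi)(u)=\eps\big(u_+\,t(\phi(u_-))\big),
\]
is a morphism of $\Ae$-rings with augmentation. When $\Ul$ and $\Ur$ are
finitely generated projective, $(S^*,\id_A)$ is a morphism of right
bialgebroids.
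\item If $U$ is a right Hopf algebroid, then the same holds for
\[
S_*\colon U_*\to U^*,\qquad
S_*(\psi)(u)=\eps\big(u_{[+]}\,s(\psi(u_{[-]}))\big).
\]
\item If $U$ is both, then $S^*$ and $S_*$ are mutually inverse. In particular,
$U^*\simeq U_*$ as right bialgebroids when $\Ul$ and $\Ur$ are finitely
generated projective.
\end{enumerate}
\end{theoremB}

The proof consists of three short lemmas in \S\ref{forms}, assembled in
\S\ref{linking}. It uses only the monoidal structure of $\umod$ and the
definition of the duals. The translation maps serve only to identify our maps
with the displayed ones.

The other result announced in the introduction of \cite{CGK} is proved
independently in \S\ref{comodules}. Flatness is enough here, where \cite{CGK}
assumes projectivity.

\begin{theoremA}
Let $(U,A)$ be a left bialgebroid.
\begin{enumerate}
\item If $U$ is a left Hopf algebroid and $\Ur$ is flat, then the coaction
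\[
m\mapsto m_{(1)-}\otimes_A m_{(0)}\eps(m_{(1)+})
\]
defines a strict monoidal functor $F\colon\comodu\to\ucomod$.
\item If $U$ is a right Hopf algebroid and $\Ul$ is flat, then the coaction
\[
n\mapsto \eps(n_{(-1)[+]})n_{(0)}\otimes_A n_{(-1)[-]}
\]
defines a strict monoidal functor $G\colon\ucomod\to\comodu$.
\item If both sets of assumptions hold, $F$ and $G$ are mutually inverse.
\end{enumerate}
\end{theoremA}

Let us say what is taken from earlier work. The bijectivity of the arrows in
\eqref{span} is a special case of Schauenburg's description of the Hopf
condition by inner $\Hom$-functors \cite[Thm.~3.5]{Sch2}; we reprove it in a
few lines. The invariant form attached to $\phi\in U^*$ is the function
$(u,v)\mapsto\eps(u_+t(\phi(u_-v)))$. This function describes the $U$-action on
$U^*$ used in \cite{CGK}, and Kowalzig \cite{Kow2} showed that it gives the
translation map of the Hopf structure on the dual found in \cite{Sch3}, noting
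that it yields $S^*$ at $v=1$. What we add is to work on $\cB$ itself, where
the two duals play symmetric r\^oles, and in particular the treatment of the
coproducts in Lemma~\ref{coproduct}. We have not found this argument in the
literature.

For Theorem~A, neither the statement nor the strategy is new. Comodules are
viewed as half-braidings in \cite{Sch3}, and the reversal of a coaction by
inverting its Galois map appears in \cite{Che,HS1,CK}; see
\cite[Lemma~3.13]{HS2} for a version under flatness assumptions. In \cite{CK}
the invertibility is stated without such assumptions, which we neither use nor
prove. We obtain it by comparing two kernels, which avoids triple Takeuchi
products.

\section{Preliminaries}\label{prelim}

This section contains only definitions and standard facts, in the conventions
of \cite{CGK}; see \cite{Boe} for a survey. Throughout, $A$ is an algebra over
a commutative ring $k$, all maps are $k$-linear, and
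$\Ae=A\otimes_k\Aop$.

\subsection{Bialgebroids}\label{bialgebroids}

An \emph{$\Ae$-ring} is an algebra $U$ with algebra maps $s\colon A\to U$ and
$t\colon\Aop\to U$ whose images commute. One writes
\[
a\lact u\ract b=s(a)t(b)u,\qquad a\blact u\bract b=u\,t(a)s(b).
\]
A \emph{left bialgebroid} is an $\Ae$-ring together with an $A$-coring
structure on ${}_\lact U_\ract$, with coproduct
$\Delta(u)=u_{(1)}\otimes u_{(2)}\in\Ur\otimes_A\Ul$ and counit $\eps$, such
that
\begin{gather*}
u_{(1)}t(a)\otimes u_{(2)}=u_{(1)}\otimes u_{(2)}s(a),\qquad
\Delta(uv)=\Delta(u)\Delta(v),\qquad\Delta(1)=1\otimes1,\\
\eps(uv)=\eps\big(u\,s(\eps(v))\big)=\eps\big(u\,t(\eps(v))\big),
\qquad\eps(1)=1.
\end{gather*}

Every left $U$-module $X$ is an $A$-bimodule by $a\lact x\ract b=s(a)t(b)x$.
The axioms say that $\umod$ is a monoidal category for which the forgetful
functor to $A$-bimodules is strict monoidal \cite{Sch1}. The actions on
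$X\otimes_A Y$ and on the unit object $A$ are
\[
u(x\otimes y)=u_{(1)}x\otimes u_{(2)}y,\qquad
u\cdot a=\eps(u\,s(a))=\eps(u\,t(a)).
\]
Thus tensor products of $U$-linear maps are $U$-linear, and so are the
identifications $A\otimes_A X=X=X\otimes_A A$. We shall apply this to three
kinds of $U$-linear maps defined on $U$: the coproduct
$\Delta\colon U\to U\otimes_A U$, the right multiplications $u\mapsto uw$, and
the maps $U\to A$, $u\mapsto u\cdot a$. Note that $u\cdot1=\eps(u)$ and
$s(a)t(b)\cdot c=acb$.

\subsection{Dual bialgebroids}\label{duals}

The \emph{right dual} and the \emph{left dual} of $U$ are
\begin{align*}
U^*&=\{\phi\colon U\to A\mid\phi(t(a)u)=\phi(u)a\},\\
U_*&=\{\psi\colon U\to A\mid\psi(s(a)u)=a\psi(u)\}.
\end{align*}
Both are $\Ae$-rings with unit $\eps$ and with an augmentation $\partial$,
given by the following formulae \cite{KS}, \cite[\S3.1]{Kow1}:
\begin{equation}\label{dualrings}
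\begin{aligned}
(\phi\phi')(u)&=\phi'\big(s(\phi(u_{(1)}))\,u_{(2)}\big),\qquad&
(\psi\psi')(u)&=\psi'\big(t(\psi(u_{(2)}))\,u_{(1)}\big),\\
s^*(a)(u)&=u\cdot a,& s_*(a)(u)&=\eps(u)a,\\
t^*(a)(u)&=a\eps(u),& t_*(a)(u)&=u\cdot a,\\
\partial(\phi)&=\phi(1),&\partial(\psi)&=\psi(1).
\end{aligned}
\end{equation}
If $\Ur$ is finitely generated projective, then $U^*$ is a right bialgebroid
with counit $\partial$. The coproduct of $\phi$ is, by definition, the unique
element $\sum_i\phi_i'\otimes\phi_i''$ of
$(U^*)_\bract\otimes_A{}_\blact(U^*)$ with
\begin{equation}\label{copup}
\phi(uv)=\textstyle\sum_i\phi_i'\big(u\,t(\phi_i''(v))\big),\qquad u,v\in U.
\end{equation}
If $\Ul$ is finitely generated projective, then $U_*$ is a right bialgebroid in
the same way, the coproduct of $\psi$ being the unique element
$\sum_i\psi_i'\otimes\psi_i''$ of $(U_*)_\bract\otimes_A{}_\blact(U_*)$ with
\begin{equation}\label{copdown}
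\psi(uv)=\textstyle\sum_i\psi_i''\big(u\,s(\psi_i'(v))\big),\qquad u,v\in U.
\end{equation}
A morphism of $\Ae$-rings with augmentation preserves all the operations in
\eqref{dualrings}. It is a morphism of right bialgebroids over $\id_A$ if it
also preserves the coproduct.

\subsection{Left and right Hopf algebroids}\label{hopf}

Let $U\otimes_\Aop U$ and $U\otimes^A U$ be the quotients of $U\otimes_k U$ by
the relations $u\,t(a)\otimes v=u\otimes t(a)v$ and
$u\,s(a)\otimes v=u\otimes s(a)v$, respectively. With $U$ acting on their first
factors, the \emph{Hopf-Galois maps}
\begin{align*}
\alpha_\ell&\colon U\otimes_\Aop U\to U\otimes_A U,&
u\otimes v&\mapsto u_{(1)}\otimes u_{(2)}v=u(1\otimes v),\\
\alpha_r&\colon U\otimes^A U\to U\otimes_A U,&
u\otimes v&\mapsto u_{(1)}v\otimes u_{(2)}=u(v\otimes1)
\end{align*}
are $U$-linear. Following \cite{Sch2}, one calls $U$ a \emph{left Hopf
algebroid} if $\alpha_\ell$ is bijective, and a \emph{right Hopf algebroid} if
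$\alpha_r$ is. The respective \emph{translation maps} are
\[
u_+\otimes u_-=\alpha_\ell^{-1}(u\otimes1),\qquad
u_{[+]}\otimes u_{[-]}=\alpha_r^{-1}(1\otimes u).
\]

\section{Invariant forms on a left bialgebroid}\label{forms}

\subsection{The two restrictions}

\begin{definition}
An \emph{invariant form} on a left bialgebroid $(U,A)$ is an element $f$ of
$\cB:=\Hom_U(U\otimes_A U,A)$. We write $f(u,v)$ for $f(u\otimes v)$, and
call
\[
f^*:=f(1,-),\qquad f_*:=f(-,1)
\]
the \emph{restrictions} of $f$.
\end{definition}

Being $U$-linear, $f$ is a map of $A$-bimodules:
\begin{equation}\label{bilinear}
f(s(a)u,\,t(b)v)=a\,f(u,v)\,b.
\end{equation}
Hence $f^*\in U^*$ and $f_*\in U_*$. Since right multiplications are
$U$-linear, we also have
\begin{equation}\label{translate}
\big((u,v)\mapsto f(ux,vy)\big)\in\cB\qquad\text{for all }f\in\cB,\ x,y\in U.
\end{equation}

\begin{lemma}\label{restriction}
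\leavevmode
\begin{enumerate}
\item If $U$ is a left Hopf algebroid, then $\cB\to U^*$, $f\mapsto f^*$, is
bijective, and $f(u,v)=u_+\cdot f^*(u_-v)$.
\item If $U$ is a right Hopf algebroid, then $\cB\to U_*$, $f\mapsto f_*$, is
bijective, and $f(u,v)=v_{[+]}\cdot f_*(v_{[-]}u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $U\otimes_\Aop U$ is induced along $t$. Its $U$-linear maps to $A$
are therefore exactly the maps $u\otimes v\mapsto u\cdot\phi(v)$, each for a
unique $\phi\in U^*$. For $f\in\cB$, the map $f\alpha_\ell$ is the one with
$\phi=f^*$. As $\alpha_\ell$ is an isomorphism of $U$-modules, $f\mapsto f^*$
is bijective. The formula follows from
$u\otimes v=\alpha_\ell(u_+\otimes u_-v)$.

In the same way, the $U$-linear maps $U\otimes^A U\to A$ are the maps
$u\otimes v\mapsto u\cdot\psi(v)$ with $\psi\in U_*$, and $f\alpha_r$ is the
one with $\psi=f_*$. Now use
$u\otimes v=\alpha_r(v_{[+]}\otimes v_{[-]}u)$.
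\end{proof}

\subsection{Products}

No Hopf condition is needed in this subsection. For $f,g\in\cB$, define $fg$ as
the composite
\[
U\otimes_A U\xrightarrow{\ \Delta\otimes\Delta\ }
U\otimes_A U\otimes_A U\otimes_A U
\xrightarrow{\ \id\otimes f\otimes\id\ }
U\otimes_A A\otimes_A U=U\otimes_A U\xrightarrow{\ g\ }A.
\]
All these maps are $U$-linear, so $fg\in\cB$. For $a,b\in A$, the tensor
product of the $U$-linear maps $u\mapsto u\cdot a$ and $v\mapsto v\cdot b$ is
the invariant form $e_{a,b}(u,v)=(u\cdot a)(v\cdot b)$.

\begin{lemma}\label{product}
For $f,g\in\cB$ and $a\in A$, one has $\partial(f^*)=\partial(f_*)$ and
\begin{align*}
(fg)^*&=f^*g^*,& (e_{1,a})^*&=s^*(a),& (e_{a,1})^*&=t^*(a),\\
(fg)_*&=f_*g_*,& (e_{1,a})_*&=s_*(a),& (e_{a,1})_*&=t_*(a).
\end{align*}
\end{lemma}

\begin{proof}
By definition,
\[
(fg)(u,v)=g\big(u_{(1)},\,s(f(u_{(2)},v_{(1)}))\,v_{(2)}\big)
=g\big(t(f(u_{(2)},v_{(1)}))\,u_{(1)},\,v_{(2)}\big).
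\]
Putting $u=1$ in the first expression and $v=1$ in the second gives the two
products in \eqref{dualrings}. Putting $u=1$ or $v=1$ in $e_{1,a}$ and
$e_{a,1}$ gives the source and target maps. Both augmentations equal $f(1,1)$.
\end{proof}

\subsection{Coproducts}

The formulae \eqref{copup} and \eqref{copdown} both turn out to express that an
invariant form separates its two variables.

\begin{lemma}\label{coproduct}
Let $f$ and $g_1,h_1,\dots,g_n,h_n$ be invariant forms. Consider the following
conditions, each required for all $u,v\in U$:
\begin{align}
f^*(uv)&=\textstyle\sum_i g_i^*\big(u\,t(h_i^*(v))\big),\tag{a}\\
f(u,v)&=\textstyle\sum_i g_{i*}(u)\,h_i^*(v),\tag{b}\\
f_*(uv)&=\textstyle\sum_i h_{i*}\big(u\,s(g_{i*}(v))\big).\tag{c}
\end{align}
If $U$ is a left Hopf algebroid, then
${\rm(a)}\Rightarrow{\rm(b)}\Rightarrow{\rm(c)}$. If $U$ is a right Hopf
algebroid, then ${\rm(c)}\Rightarrow{\rm(b)}\Rightarrow{\rm(a)}$.
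\end{lemma}

\begin{proof}
For each $w\in U$, the expressions
\begin{align*}
p_w(u,v)&=f(u,vw)-\textstyle\sum_i g_i\big(u,\,v\,t(h_i^*(w))\big),\\
q_w(u,v)&=f(uw,v)-\textstyle\sum_i h_i\big(u\,s(g_{i*}(w)),\,v\big)
\end{align*}
are invariant forms by \eqref{translate}. Setting $u=1$ or $v=1$, and using
\eqref{bilinear} in the two middle lines, we find
\begin{align*}
p_w(1,v)&=f^*(vw)-\textstyle\sum_i g_i^*\big(v\,t(h_i^*(w))\big),\\
p_w(u,1)&=f(u,w)-\textstyle\sum_i g_{i*}(u)\,h_i^*(w),\\
q_w(1,v)&=f(w,v)-\textstyle\sum_i g_{i*}(w)\,h_i^*(v),\\
q_w(u,1)&=f_*(uw)-\textstyle\sum_i h_{i*}\big(u\,s(g_{i*}(w))\big).
\end{align*}
The vanishing of these four lines for all arguments is (a), (b), (b), and (c),
respectively. By Lemma~\ref{restriction}, in the left Hopf case an invariant
form which vanishes for $u=1$ is zero, and so vanishes for $v=1$. Applied to
$p_w$ and to $q_w$, this gives
${\rm(a)}\Rightarrow{\rm(b)}\Rightarrow{\rm(c)}$. In the right Hopf case, a
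form which vanishes for $v=1$ is zero, and the implications are reversed.
\end{proof}

\section{Linking the two duals}\label{linking}

\subsection{Proof of Theorem B}

Let $U$ be a left Hopf algebroid. By Lemma~\ref{restriction}, every element of
$U^*$ is $f^*$ for a unique $f\in\cB$, and
$f_*(u)=u_+\cdot f^*(u_-)=\eps\big(u_+t(f^*(u_-))\big)$. So the map in part (i)
is well defined, takes values in $U_*$, and is given by
\begin{equation}\label{Sup}
S^*(f^*)=f_*.
\end{equation}
By Lemma~\ref{product}, it preserves products, source, target (hence the
unit), and augmentation.

Assume now that $\Ul$ and $\Ur$ are finitely generated projective, and write
the coproduct of $f^*$ as $\sum_i g_i^*\otimes h_i^*$ with $g_i,h_i\in\cB$.
Then \eqref{copup} is condition (a) of Lemma~\ref{coproduct}, so (c) holds. By
\eqref{copdown}, this says that the coproduct of $f_*=S^*(f^*)$ is
\[
\textstyle\sum_i g_{i*}\otimes h_{i*}=\sum_i S^*(g_i^*)\otimes S^*(h_i^*).
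\]
This proves (i).

If $U$ is a right Hopf algebroid, every element of $U_*$ is $f_*$ for a unique
$f\in\cB$, and Lemma~\ref{restriction} shows that the map in part (ii) is given
by
\begin{equation}\label{Sdown}
S_*(f_*)=f^*.
\end{equation}
Part (ii) follows as before from Lemma~\ref{product} and the implication
${\rm(c)}\Rightarrow{\rm(a)}$. Part (iii) is immediate from \eqref{Sup} and
\eqref{Sdown}. \qed

\subsection{Compatibility with the module structures}

The version of Theorem~B in the body of \cite{CGK}, Theorem~5.1.1, also asserts
that $S^*$ and $S_*$ are $U$-linear. For a left Hopf algebroid, the actions on
$U^*$ and $U_*$ are $(w\phi)(v)=w_+\cdot\phi(w_-v)$ and $(w\psi)(u)=\psi(uw)$.
By Lemma~\ref{restriction}, the invariant form $(u,v)\mapsto f(uw,v)$ has the
restrictions $wf^*$ and $wf_*$, so \eqref{Sup} gives $S^*(wf^*)=wS^*(f^*)$.

For a right Hopf algebroid, the actions are
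$(w\psi)(u)=w_{[+]}\cdot\psi(w_{[-]}u)$ and $(w\phi)(v)=\phi(vw)$. The form
$(u,v)\mapsto f(u,vw)$ then has the restrictions $wf^*$ and $wf_*$, and
\eqref{Sdown} gives $S_*(wf_*)=wS_*(f_*)$.

\section{The comodule equivalence}\label{comodules}

Nothing in this section is needed for Theorem~B. Unadorned tensor products are
now over $A$.

\subsection{Comodules and their Galois maps}

We recall some standard facts; see \cite[Thm.~3.18]{Boe} and
\cite[\S2.1]{CGK}. A right $U$-comodule is a right $A$-module $M$ with a right
$A$-linear, coassociative, and counital coaction $\rho\colon M\to M\otimes U$,
$m\mapsto m_{(0)}\otimes m_{(1)}$. It becomes an $A$-bimodule by
$am:=m_{(0)}(m_{(1)}\cdot a)$, comodule maps are bimodule maps, and
\begin{equation}\label{comod}
\rho(am)=m_{(0)}\otimes m_{(1)}t(a),\qquad
am_{(0)}\otimes m_{(1)}=m_{(0)}\otimes m_{(1)}s(a).
\end{equation}
The category $\comodu$ is monoidal, with coactions
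$m\otimes m'\mapsto m_{(0)}\otimes m'_{(0)}\otimes m'_{(1)}m_{(1)}$ on
$M\otimes M'$ and $a\mapsto1\otimes t(a)$ on $A$. Symmetrically, a left
comodule $N$ is a bimodule by $na:=(n_{(-1)}\cdot a)n_{(0)}$, and $\ucomod$ is
monoidal, with coactions
$n\otimes n'\mapsto n_{(-1)}n'_{(-1)}\otimes n_{(0)}\otimes n'_{(0)}$ and
$a\mapsto s(a)\otimes1$.

For a left $U$-module $X$, equation \eqref{comod} and its mirror image show
that
\begin{align*}
\sigma^M_X&\colon X\otimes M\to M\otimes X,&
x\otimes m&\mapsto m_{(0)}\otimes m_{(1)}x,\\
\tau^N_X&\colon N\otimes X\to X\otimes N,&
n\otimes x&\mapsto n_{(-1)}x\otimes n_{(0)}
\end{align*}
are well-defined bimodule maps. They are natural in the module and in the
comodule, and they determine the coactions (take $X=U$ and $x=1$). Directly
from the definitions,
\begin{align}
\sigma^M_{X\otimes Y}&=(\sigma^M_X\otimes\id)(\id\otimes\sigma^M_Y),&
\sigma^M_A&=\id_M,\label{hexX}\\
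\sigma^{M\otimes M'}_X&=(\id\otimes\sigma^{M'}_X)(\sigma^M_X\otimes\id),&
\sigma^A_X&=\id_X.\label{hexM}
\end{align}

\begin{lemma}\label{galois}
If $U$ is a left Hopf algebroid and $\Ur$ is flat, then every $\sigma^M_X$ is
bijective.
\end{lemma}

\begin{proof}
First let $M=V\otimes U$, for a right $A$-module $V$, with coaction
$\id\otimes\Delta$. Its left action is $a(v\otimes u)=v\otimes u\,t(a)$, so
$U\otimes M$ is identified with $V\otimes(U\otimes_\Aop U)$ by
$x\otimes(v\otimes u)\mapsto v\otimes(u\otimes x)$. Then
$\sigma^M_U=\id_V\otimes\alpha_\ell$, which is bijective.

For arbitrary $M$, put $M_1=M\otimes U$ and $M_2=M\otimes U\otimes U$, which
are comodules of the above type, and consider the complex of comodules
\[
0\longrightarrow M\xrightarrow{\ \rho\ }M_1\xrightarrow{\ d\ }M_2,
\qquad d=\rho\otimes\id-\id\otimes\Delta.
\]
The right $A$-linear maps $c_1\colon M_1\to M$ and $c_2\colon M_2\to M_1$ which
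apply $\eps$ to the last factor satisfy $c_1\rho=\id$ and
$c_2d=\rho c_1-\id$. Hence the complex is exact and remains so under
$-\otimes U$. It remains exact under $U\otimes-$ by flatness. Thus the rows of
the commutative diagram
\[
\begin{CD}
0@>>>U\otimes M@>>>U\otimes M_1@>>>U\otimes M_2\\
@.@VV{\sigma^M_U}V@VV{\sigma^{M_1}_U}V@VV{\sigma^{M_2}_U}V\\
0@>>>M\otimes U@>>>M_1\otimes U@>>>M_2\otimes U
\end{CD}
\]
are exact. The last two vertical maps are bijective, and so is the first.
Finally, $X\otimes M$ and $M\otimes X$ commute with direct sums and cokernels
in $X$, so a free presentation of $X$ gives the general case.
\end{proof}

\subsection{Proof of Theorem A}

For (i), let $M$ be a right comodule, and put $\theta_X=(\sigma^M_X)^{-1}$ and
\[
\lambda(m)=m_{(-1)}\otimes m_{(0)}:=\theta_U(m\otimes1).
\]
The map $\lambda$ is left $A$-linear, and naturality with respect to $U\to X$,
$u\mapsto ux$, gives $\theta_X(m\otimes x)=m_{(-1)}x\otimes m_{(0)}$. Inverting
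\eqref{hexX} yields
\[
\theta_{U\otimes U}=(\id\otimes\theta_U)(\theta_U\otimes\id),\qquad
\theta_A=\id_M.
\]
Evaluated at $m\otimes1\otimes1$, the first equation is the coassociativity of
$\lambda$. The second reads $(m_{(-1)}\cdot a)m_{(0)}=ma$. So $\lambda$ is
counital and induces the original right action of $A$. We obtain a left
comodule $F(M)$ on the same bimodule, with
\begin{equation}\label{inverse}
\tau^{F(M)}_X=(\sigma^M_X)^{-1}.
\end{equation}
Naturality of $\sigma$ in $M$ makes $F$ a functor which is the identity on
morphisms. Inverting \eqref{hexM} gives
\[
\tau_U^{F(M\otimes M')}
=(\tau_U^{F(M)}\otimes\id)(\id\otimes\tau_U^{F(M')}),\qquad
\tau_U^{F(A)}=\id_U.
\]
Evaluated at $m\otimes m'\otimes1$ and at $a\otimes1$, these are the coactions
of the tensor product and of the unit in $\ucomod$. Hence $F$ is strict
monoidal.

It remains to identify $\lambda$ with the stated formula. By naturality of
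$\sigma$ along $\rho\colon M\to M_1$ and the first step in the proof of
Lemma~\ref{galois},
\begin{equation}\label{formula}
(\id\otimes\rho)\lambda(m)=m_{(1)-}\otimes(m_{(0)}\otimes m_{(1)+})
\quad\text{in }U\otimes M_1.
\end{equation}
Let $M\times_A U\subseteq M_1$ be the Takeuchi product, that is, the left
$A$-submodule of all $\sum_i m_i\otimes u_i$ with
$\sum_i am_i\otimes u_i=\sum_i m_i\otimes u_is(a)$ for every $a$. It contains
$\rho(M)$ by \eqref{comod}, and $c_1=\id\otimes\eps$ is left $A$-linear on it,
because $\eps(u\,t(a))=\eps(u\,s(a))$. By flatness, $U\otimes(M\times_A U)$ is
a submodule of $U\otimes M_1$, and it contains the element \eqref{formula}.
Applying $\id\otimes c_1$ there, which is how the formula is to be read also in
\cite{CGK}, gives $\lambda(m)=m_{(1)-}\otimes m_{(0)}\eps(m_{(1)+})$.

Part (ii) is part (i) for the coopposite bialgebroid
$(U,\Aop,t,s,\Delta^{\mathrm{coop}},\eps)$. Passing to it reverses tensor
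products and interchanges left and right comodules, $\Ul$ and $\Ur$,
$\alpha_\ell$ and $\alpha_r$, as well as $\sigma$ and $\tau$. In particular,
$\sigma^{G(N)}_X=(\tau^N_X)^{-1}$. Together with \eqref{inverse}, this gives
$\sigma^{GF(M)}=\sigma^M$ and $\tau^{FG(N)}=\tau^N$, which proves (iii). \qed

\section{Examples}

\subsection{Hopf algebras}

For a Hopf algebra over $A=k$ with antipode $S$, the invariant forms are
$f(u,v)=\phi(S(u)v)$ with $\phi\in U^*$. Their restrictions are $f^*=\phi$ and
$f_*=\phi\circ S$, so $S^*$ is the transpose of the antipode.

\subsection{Enveloping algebras}

For $U=\Ae$, the bimodule $U\otimes_A U$ is $A\otimes_kA\otimes_kA$, and the
invariant forms are $f(a\otimes b,\,c\otimes d)=a\,\gamma(bc)\,d$ with
$\gamma\in\operatorname{End}_k(A)$. Thus $S^*$ sends the functional
$c\otimes d\mapsto\gamma(c)d$ to the functional
$a\otimes b\mapsto a\gamma(b)$.

\subsection{Lie-Rinehart algebras}

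Let $U$ be the universal enveloping algebra of a Lie-Rinehart algebra $(A,L)$.
For $X\in L$ one has $\Delta(X)=X\otimes1+1\otimes X$, so every invariant form
satisfies $f(X,1)+f(1,X)=X(f(1,1))$. By \eqref{Sup}, this is the formula
\[
S^*(\phi)(X)=-\phi(X)+X(\phi(1))
\]
of \cite[\S6.2]{CGK} for the antipode of the jet space. As $U$ is
cocommutative, $U^*$ and $U_*$ coincide as sets, and exchanging the two
arguments preserves $\cB$. Hence $S^*=S_*$, and this map is an involution.

\end{document}
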